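\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PUT}{\mathrm{PUT}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cQ}{\mathcal{Q}}

\title{A Short Proof of the Optimal Trade-off for\\ One-bit Private Distribution Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nam, Tan, and Lee determined the first-order asymptotics of the minimax mean squared error for estimating a discrete distribution when each client sends one bit, subject to local differential privacy or to a bound on maximal leakage.
We give a short, self-contained proof of their theorem for all values of the parameters.
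The converse follows from the posterior mean of a Dirichlet prior and the Cauchy--Schwarz inequality, without local asymptotic normality or Fisher information.
The achievability follows by permuting the input of a single mechanism, without block designs.
Neither part passes through a model with shared randomness.
\end{abstract}

\begin{IEEEkeywords}
Discrete distribution estimation, local differential privacy, maximal leakage, one-bit communication, Dirichlet prior.
\end{IEEEkeywords}

\section{Introduction}
A client who contributes data to a statistical survey may wish to limit both what its message reveals and how long the message is.
\emph{Local differential privacy} (LDP)~\cite{DJW} and \emph{maximal leakage} (ML)~\cite{IWK} make the first requirement precise, and a one-bit message is the strictest useful form of the second.
The smallest estimation error compatible with the constraints is called the \emph{privacy-utility trade-off} (PUT).
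For estimating a discrete distribution from $n$ one-bit messages under the mean squared error (MSE), Nam, Tan, and Lee~\cite{NTL} found the exact coefficient of $1/n$ in the PUT for both notions of privacy.

Their proof has several layers.
It compares the problem, in both directions, with an auxiliary model having shared randomness.
Its lower bound imports the local asymptotic normality analysis of Ye and Barg~\cite{YB}.
Its upper bound constructs four schemes, two of them from resolutions of block designs, and computes their means and variances case by case.

In this paper, we prove the same theorem by following one number: the variance of a client's symbol that is explained by its message.
This number bounds the error of every scheme from below, and it gives the error of a symmetrized scheme directly.
Beyond elementary facts on conditional expectation and convexity, we use only the mean, the variance, and the conjugacy of the Dirichlet distribution.

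\subsection{Related works}
The usual alternative to local asymptotic normality is the van Trees inequality~\cite{GL}.
Barnes \emph{et al.}\ applied it under communication constraints~\cite{BHO} and under LDP~\cite{BCO}, and Nam and Lee~\cite{NL} used it for one-bit pure LDP, leaving a gap of a factor of $4$.
More recently, van Trees bounds that are uniform over mechanisms gave sharp constants for utility-optimized LDP, in the work of Yoon \emph{et al.}~\cite{YPNL}, and for R\'enyi constraints, in the work of Shvets~\cite{Shvets}.
We know of no proof of the theorem of~\cite{NTL} other than the original, but these results suggest one.
That route needs a smooth prior, an integration by parts, and uniform control of the Fisher information near the uniform distribution.
Here, the first two are replaced by the identity~\eqref{eq:T}, and the third by the one-line comparison~\eqref{eq:compare}.

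Several of our ingredients are borrowed.
Correlating the error with a variable that has conditional mean zero given the observations is the principle of Weinstein and Weiss~\cite{WW}.
Our choice of that variable is close in spirit to the beta-prior fingerprinting lemma of Steinke and Ullman~\cite{SU}, and the resulting bound can be read as a weighted van Trees inequality in which conjugacy does the work of calculus.
The Dirichlet prior is classical for the problem without privacy~\cite{Trybula}.
Symmetrizing a mechanism over input permutations is also known; see Pan~\cite{Pan}, Shvets~\cite{Shvets}, and Nam, Park, and Lee~\cite{NPL}.
From~\cite{NTL} we take the normalized-likelihood estimator, the deterministic assignment of mechanisms to clients, and the polygon in Section~\ref{sec:extreme}, whose use follows the extremal approach of Kairouz \emph{et al.}~\cite{KOV}.
We prove everything that we need about them.
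Our contribution is the derivative-free converse and the short complete proof that results.

\subsection{Paper outline}
Section~\ref{sec:model} fixes the model and Section~\ref{sec:result} states the theorem.
Section~\ref{sec:G} introduces the explained variance.
Sections~\ref{sec:conv} and~\ref{sec:ach} contain the converse and the achievability, and Section~\ref{sec:conc} concludes.

\subsection{Notations}
We write $[v]=\{1,\ldots,v\}$ and $X^n=(X_1,\ldots,X_n)$.
The set $\mathcal{P}([v])$ of distributions on $[v]$ is viewed as a subset of $\mathbb{R}^v$, with the Euclidean norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$.
The standard basis vectors are $\be_1,\ldots,\be_v$, the indicator vector of $A\subseteq[v]$ is $\one_A$, and $\one=\one_{[v]}$.
The uniform distribution is $u=\one/v$.

\section{System Model}\label{sec:model}
Fix $v\geq2$.
Client $i\in[n]$ holds $X_i\in[v]$, where $X_1,\ldots,X_n$ are i.i.d.\ with an unknown distribution $\theta\in\mathcal{P}([v])$.
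Independently of the other clients, it draws a bit $Y_i\in\{0,1\}$ from $Q_i(\cdot|X_i)$ and sends it to the server.
The conditional distribution $Q_i$ is its \emph{mechanism}.
Mechanisms with only one possible output are included.

\begin{definition}
For $\epsilon>0$ and $\delta\in[0,1]$, a mechanism $Q$ satisfies $(\epsilon,\delta)$-LDP if
\begin{equation}
Q(y|x)\leq e^\epsilon Q(y|x')+\delta\quad\text{for all }x,x',y.
\end{equation}
For $\gamma\in(0,\log2]$, it satisfies $\gamma$-ML if
\begin{equation}
\sum_y\max_x Q(y|x)\leq e^\gamma.
\end{equation}
\end{definition}

Let $\cQ$ be the set of one-bit mechanisms satisfying the constraint under consideration.
The server applies an arbitrary estimator $\hat\theta_n:\{0,1\}^n\to\mathbb{R}^v$, and
\begin{equation}
\PUT_n=\inf_{Q_1,\ldots,Q_n\in\cQ}\ \inf_{\hat\theta_n}\ \sup_{\theta\in\mathcal{P}([v])}\E\big\|\hat\theta_n(Y^n)-\theta\big\|^2,
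\qquad
\PUT=\liminf_{n\to\infty}n\,\PUT_n.
\end{equation}
A superscript $\mathrm{LDP}$ or $\mathrm{ML}$ specifies the constraint.

\section{Main Result}\label{sec:result}
\begin{theorem}[Nam, Tan, and Lee~\cite{NTL}]\label{thm:main}
Let $v\geq2$, $\epsilon>0$, $\delta\in[0,1]$, and $\gamma\in(0,\log2]$.
Put $v^*=2\lceil v/2\rceil$ and
\begin{equation}
\zeta=\log\left(1+\frac{2\big(\sqrt{\delta(v^*-1)(v^*-\delta)}-\delta\big)}{v^*}\right).
\end{equation}
Then
\begin{equation}\label{eq:LDP}
\PUT^{\mathrm{LDP}}=
\begin{cases}
\dfrac{(v-1)^2}{v}\left(\dfrac{e^\epsilon+1}{e^\epsilon+2\delta-1}\right)^2 & \text{if $v$ is even and }\epsilon\geq\zeta,\\[3ex]
\dfrac{(v-1)^2}{v}\cdot\dfrac{(e^\epsilon+1)^2+\frac{4}{v^2-1}(e^\epsilon+\delta)(1-\delta)}{(e^\epsilon+2\delta-1)^2} & \text{if $v$ is odd and }\epsilon\geq\zeta,\\[3ex]
\dfrac{(v-1)(v-\delta)}{v\delta} & \text{if }\epsilon<\zeta,
\end{cases}
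\end{equation}
and
\begin{equation}\label{eq:ML}
\PUT^{\mathrm{ML}}=\frac{(v-1)(v-e^\gamma+1)}{v(e^\gamma-1)}.
\end{equation}
\end{theorem}

We will define a number $G^*$, the largest variance that a mechanism in $\cQ$ can explain, and show that
\begin{equation}\label{eq:master}
\lim_{n\to\infty}n\,\PUT_n=\frac{(v-1)^2}{v^2G^*}.
\end{equation}
Proposition~\ref{prop:conv} gives the lower bound, Proposition~\ref{prop:G} evaluates $G^*$, and Proposition~\ref{prop:ach} gives the upper bound.

\section{Explained Variance}\label{sec:G}
Consider a single client, and let $\E_\theta$ denote expectation when $X\sim\theta$ and $Y\sim Q(\cdot|X)$.

\begin{definition}
Let
\begin{equation}
\xi_{Q,\theta}(y)=\E_\theta[\be_X\mid Y=y]-\theta,
\qquad
G(Q,\theta)=\E_\theta\|\xi_{Q,\theta}(Y)\|^2,
\end{equation}
where $\xi_{Q,\theta}(y)=0$ if $y$ has probability zero.
We write $G(Q)=G(Q,u)$ and $G^*=\sup_{Q\in\cQ}G(Q)$.
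\end{definition}

Thus $\xi_{Q,\theta}(Y)$ is the posterior distribution of $X$ minus its prior distribution.
It has mean zero, and its coordinates sum to zero.
In the notation of~\cite{NTL}, $vG(Q)=F(Q)-1$.

\begin{lemma}\label{lem:G}
The function $G(Q)$ is convex in $Q$, and $G(Q,\theta)\leq G(Q)+v\|\theta-u\|$ for all $Q$ and $\theta$.
\end{lemma}
\begin{IEEEproof}
The total variance of $\be_X$ is $1-\|\theta\|^2$.
Since the conditional mean is the least-squares predictor,
\begin{equation}
G(Q,\theta)=1-\|\theta\|^2-L(Q,\theta),
\qquad
L(Q,\theta)=\min_g\sum_{x,y}\theta_xQ(y|x)\,\|\be_x-g(y)\|^2\in[0,1].
\end{equation}
A minimum of linear functions of $Q$ is concave, so $G$ is convex in $Q$.
Next, put $\tau=v\|\theta-u\|$.
Then $\theta_x\geq(1-\tau)u_x$ for every $x$, and so
\begin{equation}\label{eq:compare}
L(Q,\theta)\geq(1-\tau)L(Q,u)\geq L(Q,u)-\tau,
\end{equation}
where the first inequality is trivial if $\tau>1$.
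Together with $\|\theta\|^2\geq\|u\|^2$, this proves the second claim.
\end{IEEEproof}

\section{Converse}\label{sec:conv}
We first bound the error of an arbitrary scheme in terms of $G^*$, and then compute $G^*$.

\subsection{Dirichlet prior}
Fix $a>0$.
Let $\Theta$ have the Dirichlet distribution with parameters $(a/v,\ldots,a/v)$, and, given $\Theta$, let $X_1,\ldots,X_n$ be i.i.d.\ with distribution $\Theta$.
We use the textbook formulas
\begin{equation}\label{eq:dir}
\sigma^2:=\E\|\Theta-u\|^2=\frac{v-1}{v(a+1)},
\qquad
\E[\Theta\mid X^n]=\frac{au+\sum_{i=1}^n\be_{X_i}}{a+n}.
\end{equation}

\begin{proposition}\label{prop:conv}
For all $n\geq1$ and $a>0$,
\begin{equation}\label{eq:conv}
\PUT_n\geq\frac{(a\sigma^2)^2}{a^2\sigma^2+n(G^*+v\sigma)}.
\end{equation}
\end{proposition}
\begin{IEEEproof}
Fix $Q_1,\ldots,Q_n\in\cQ$ and an estimator $\hat\theta=\hat\theta_n(Y^n)$.
By~\eqref{eq:dir},
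\begin{equation}\label{eq:T}
T:=a(u-\Theta)+\sum_{i=1}^n(\be_{X_i}-\Theta)=(a+n)\big(\E[\Theta\mid X^n]-\Theta\big).
\end{equation}
Given $X^n$, the messages are independent of $\Theta$, so $\E[T\mid X^n,Y^n]=0$.
Given $\Theta$, the pairs $(X_i,Y_i)$ are independent, so
\begin{equation}\label{eq:S}
S:=\E[T\mid\Theta,Y^n]=a(u-\Theta)+\sum_{i=1}^n\xi_{Q_i,\Theta}(Y_i).
\end{equation}
By the tower property, $\E[S\mid Y^n]=\E[T\mid Y^n]=0$.
Hence $S$ is orthogonal to every function of $Y^n$, and in particular to $\hat\theta-u$.
Moreover, given $\Theta$, the terms $\xi_{Q_i,\Theta}(Y_i)$ in~\eqref{eq:S} are independent and have mean zero.
Therefore,
\begin{align}
\E\langle\hat\theta-\Theta,S\rangle&=\E\langle u-\Theta,S\rangle=a\sigma^2,\\
\E\|S\|^2&=a^2\sigma^2+\sum_{i=1}^n\E\,G(Q_i,\Theta)\leq a^2\sigma^2+n(G^*+v\sigma),
\end{align}
where the last step uses Lemma~\ref{lem:G} and $\E\|\Theta-u\|\leq\sigma$.
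By the Cauchy--Schwarz inequality, $\E\|\hat\theta-\Theta\|^2$ is at least the right-hand side of~\eqref{eq:conv}.
The worst-case MSE is at least this average.
\end{IEEEproof}

Multiply~\eqref{eq:conv} by $n$ and let $n\to\infty$.
Then let $a\to\infty$, so that $\sigma\to0$ and $a\sigma^2\to(v-1)/v$.
We obtain
\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}n\,\PUT_n\geq\frac{(v-1)^2}{v^2G^*}.
\end{equation}

\begin{remark}
The argument applies directly to biased estimators and to clients with different mechanisms.
In the arXiv version of~\cite{NTL}, different mechanisms are handled by a reduction to shared randomness (Proposition~2 there).
That reduction takes the MSE of an average of $t$ independent copies of an estimator to be $1/t$ times the MSE of one copy, which requires unbiasedness.
No such step is needed here.
\end{remark}

\subsection{Best one-bit mechanisms}\label{sec:extreme}
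Define
\begin{equation}
\kappa=\frac{e^\epsilon+2\delta-1}{e^\epsilon+1},
\qquad
\rho_1=\frac{\delta(v-1)}{v-\delta},
\qquad
\rho_2=
\begin{cases}
\kappa^2 & \text{if $v$ is even},\\[1ex]
\dfrac{\kappa^2(v^2-1)}{v^2-\kappa^2} & \text{if $v$ is odd}.
\end{cases}
\end{equation}

\begin{proposition}\label{prop:G}
Under $(\epsilon,\delta)$-LDP, $vG^*$ equals $\rho_2$ if $\epsilon\geq\zeta$, and $\rho_1$ otherwise.
Under $\gamma$-ML, $vG^*$ equals $\rho_1$ with $\delta=e^\gamma-1$.
In both cases, $G^*$ is positive and is attained.
\end{proposition}
\begin{IEEEproof}
Identify $Q$ with the vector $q=(Q(1|x))_{x\in[v]}$, and let $\bar q=\langle q,u\rangle$ be the probability that $Y=1$ under the uniform input.
If $q$ is constant, then $G(Q)=0$.
Otherwise, Bayes' rule gives $\xi_{Q,u}(1)=\frac{q-\bar q\one}{v\bar q}$ and $\xi_{Q,u}(0)=-\frac{q-\bar q\one}{v(1-\bar q)}$, so
\begin{equation}\label{eq:Gbit}
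vG(Q)=\frac{\frac1v\|q-\bar q\one\|^2}{\bar q(1-\bar q)}.
\end{equation}

The $(\epsilon,\delta)$-LDP constraint says that $q\in[m,M]^v$ for some $(m,M)$ in the polygon
\begin{equation}\label{eq:poly}
0\leq m\leq M\leq1,\qquad M\leq e^\epsilon m+\delta,\qquad 1-m\leq e^\epsilon(1-M)+\delta.
\end{equation}
Intersecting consecutive boundary lines shows that this polygon is the convex hull of
\begin{equation}\label{eq:five}
(0,0),\quad(0,\delta),\quad\Big(\frac{1-\kappa}2,\frac{1+\kappa}2\Big),\quad(1-\delta,1),\quad(1,1).
\end{equation}
We apply the convexity of $G$ twice.
On the cube $[m,M]^v$, the maximum of $G$ is attained at a corner $q=m\one+(M-m)\one_A$ with $A\subseteq[v]$.
For fixed $A$, this vector is linear in $(m,M)$, so we may take $(m,M)$ from~\eqref{eq:five}.
Constant vectors can be ignored, and exchanging the two outputs turns $(1-\delta,1)$ into $(0,\delta)$ without changing $G$.
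Two candidates remain.
With $t=|A|/v\in\{\frac1v,\ldots,\frac{v-1}v\}$ and $s=2t-1$, the numerator of~\eqref{eq:Gbit} is $t(1-t)(M-m)^2$, and hence
\begin{equation}
vG=\frac{\delta(1-t)}{1-\delta t}\ \text{ at }(0,\delta),
\qquad
vG=\frac{\kappa^2(1-s^2)}{1-\kappa^2s^2}\ \text{ at }\Big(\frac{1-\kappa}2,\frac{1+\kappa}2\Big).
\end{equation}
Since $\delta,\kappa\in[0,1]$, these are nonincreasing in $t$ and in $s^2$, respectively.
The least $t$ is $1/v$, and the least $|s|$ is $0$ for even $v$ and $1/v$ for odd $v$.
Thus $vG^*=\max\{\rho_1,\rho_2\}$, which is attained, and is positive because $\kappa>0$.

The $\gamma$-ML constraint reads $M+1-m\leq e^\gamma$, which is~\eqref{eq:poly} with $\epsilon=0$ and $\delta=e^\gamma-1$.
The third point in~\eqref{eq:five} is then the midpoint of its two neighbors and can be dropped.
So $vG^*=\rho_1>0$.

It remains to compare $\rho_1$ and $\rho_2$ under LDP.
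If $\delta=1$, both equal $1$, so assume $\delta<1$.
We claim that
\begin{equation}
\rho_2\geq\rho_1\iff\kappa\geq k:=\sqrt{\frac{\delta(v^*-1)}{v^*-\delta}}.
\end{equation}
For even $v$ this is immediate.
For odd $v$, clearing denominators gives $\kappa^2(v+1)(v-\delta)\geq\delta(v^2-\kappa^2)$, that is, $\kappa^2(v+1-\delta)\geq\delta v$, as claimed.
Finally, $1-\kappa=\frac{2(1-\delta)}{e^\epsilon+1}$ and $1-k^2=\frac{v^*(1-\delta)}{v^*-\delta}$, so $\kappa\geq k$ is equivalent to
\begin{equation}
e^\epsilon+1\geq\frac{2(1-\delta)}{1-k}=\frac{2(v^*-\delta)(1+k)}{v^*}=e^\zeta+1.
\end{equation}
\end{IEEEproof}

\section{Achievability}\label{sec:ach}
One scheme serves for both constraints and for all parameter values.

\subsection{Optimal scheme}
Fix $Q\in\cQ$ with $G(Q)=G^*$, and write $\xi=\xi_{Q,u}$.
For $n\geq v!$, let $N=v!\lfloor n/v!\rfloor$.
Assign permutations $\pi_1,\ldots,\pi_N$ of $[v]$ to the first $N$ clients so that every permutation occurs equally often, and ignore the other clients.
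Client $i$ draws $Y_i$ from $Q(\cdot|\pi_i(X_i))$.
This mechanism lies in $\cQ$, because both constraints are invariant under permutations of the input.
The server undoes the permutations and averages:
\begin{equation}\label{eq:est}
Z_i=\big(\xi_{\pi_i(x)}(Y_i)\big)_{x\in[v]},
\qquad
\hat\theta_n=u+\frac{v-1}{vG^*N}\sum_{i=1}^NZ_i,
\end{equation}
where $\xi_j$ denotes the $j$-th coordinate of $\xi$.

\subsection{Error analysis}
\begin{proposition}\label{prop:ach}
For every $\theta$, the estimator~\eqref{eq:est} is unbiased and its MSE is at most $\dfrac{(v-1)^2}{v^2G^*N}$.
\end{proposition}
\begin{IEEEproof}
Averaging an expectation over the $N$ clients is the same as considering one client whose permutation $\pi$ is uniform and independent of its symbol $X$.
Let $Y$ and $Z$ be the message and the vector of this client, and condition on $X=x$.
The input $X'=\pi(x)$ of $Q$ is then uniform, so $\E[\be_{X'}\mid Y,X=x]=u+\xi(Y)$.
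Using $\|Z\|=\|\xi(Y)\|$ and $\langle u,\xi(Y)\rangle=0$, we get
\begin{align}
\E\big[\|Z\|^2\mid X=x\big]&=\E_u\|\xi(Y)\|^2=G^*,\\
\E\big[\langle\be_x,Z\rangle\mid X=x\big]&=\E\big[\langle\be_{X'},\xi(Y)\rangle\mid X=x\big]=\E_u\langle u+\xi(Y),\xi(Y)\rangle=G^*.
\end{align}
The other $v-1$ coordinates of $Z$ have equal conditional means, since composing $\pi$ with a transposition that fixes $x$ preserves the conditional law of $(\pi,Y)$.
As the coordinates of $Z$ sum to zero, each of these means is $-G^*/(v-1)$.
In other words, $\E[Z\mid X]=\frac{vG^*}{v-1}(\be_X-u)$.
Averaging over $X\sim\theta$ yields
\begin{equation}
\frac1N\sum_{i=1}^N\E Z_i=\frac{vG^*}{v-1}(\theta-u),
\qquad
\frac1N\sum_{i=1}^N\E\|Z_i\|^2=G^*.
\end{equation}
The first identity says that $\hat\theta_n$ is unbiased.
The $Z_i$ are independent, so the second gives
\begin{equation}
\E\|\hat\theta_n-\theta\|^2
=\Big(\frac{v-1}{vG^*N}\Big)^2\sum_{i=1}^N\E\|Z_i-\E Z_i\|^2
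\leq\frac{(v-1)^2}{v^2G^*N}.
\end{equation}
\end{IEEEproof}

Since $N/n\to1$, Proposition~\ref{prop:ach} and~\eqref{eq:lower} prove~\eqref{eq:master}.
By Proposition~\ref{prop:G}, the limit is $\frac{(v-1)^2}{v\rho_1}$ or $\frac{(v-1)^2}{v\rho_2}$, according to the case.
The former is the last line of~\eqref{eq:LDP}, and is~\eqref{eq:ML} when $\delta=e^\gamma-1$.
The latter is the first line of~\eqref{eq:LDP} for even $v$.
For odd $v$ it is the second line, because
\begin{equation}
\frac1{\rho_2}=\frac1{\kappa^2}\Big(1+\frac{1-\kappa^2}{v^2-1}\Big),
\qquad
1-\kappa^2=\frac{4(e^\epsilon+\delta)(1-\delta)}{(e^\epsilon+1)^2}.
\end{equation}
This proves Theorem~\ref{thm:main}.

\section{Conclusion}\label{sec:conc}
The one-bit PUT under LDP and under ML follows from Dirichlet conjugacy, an average over permutations, and the maximization of a convex function over a pentagon.

Only the last of these uses the form of the privacy constraint or the one-bit restriction.
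The same proof gives~\eqref{eq:master} for any family $\cQ$ of finite-output mechanisms that is closed under permutations of the input and has $G^*>0$.
If $G^*$ is not attained, one applies the scheme~\eqref{eq:est} to a nearly optimal $Q$, with $G(Q)$ in place of $G^*$.
In particular, the $b$-bit problem posed in~\cite{NTL} is exactly the problem of maximizing $G$ over private mechanisms with $2^b$ outputs.
We have not evaluated this maximum for $b>1$.

\end{document}
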